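\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{conj}{Pentagram rigidity conjecture}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Ell}{\mathcal{E}}
\newcommand{\Pon}{\mathcal{P}}
\newcommand{\high}{\mathrm{high}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Fock's weights and the pentagram rigidity conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The map $T_k$ sends an $n$-gon to the $n$-gon cut out by its consecutive $k$-diagonals. Schwartz conjectured that, for $3\leq k<n/2$ and $k$ prime to $n$, a polygon stays convex under all forward and backward iterates of $T_k$ only if it is a Poncelet polygon. We show that the conjecture is false whenever $n>3k$, and for a set of pairs $(n,k)$ of density one. The counterexamples are ratios of theta functions of M-curves, obtained from the kernel of Fock's Kasteleyn operator. For fixed $k$, they form families whose dimension grows linearly in $n$. When our criterion fails strictly, we prove a local form of the conjecture near the regular polygon.
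\end{abstract}

\section{Introduction}\label{sec:intro}

This paper is about the convex orbits of the deep diagonal pentagram maps. Our main result is an explicit family of such orbits, made of polygons which are not Poncelet; it disproves the pentagram rigidity conjecture. We then show that the construction applies to almost all values of the parameters. Finally, we prove a local rigidity statement in the opposite regime.

We start with the problem and its history. Let $2\leq k<n/2$. Given an $n$-gon $P=(P_s)_{s\in\ZZ/n\ZZ}$ in the real projective plane, define the $n$-gon $T_kP$ by
\begin{equation}\label{eq:Tk}
(T_kP)_s=(P_sP_{s+k})\cap(P_{s+1}P_{s+k+1}).
\end{equation}
The map $T_2$ is the pentagram map of Schwartz~\cite{Sch92}, and it preserves convexity. Its integrability was established by Ovsienko, Schwartz and Tabachnikov~\cite{OST}, and by Soloviev~\cite{Sol}, who linearized it on Jacobians. Glick~\cite{Glick} described it by cluster mutations. Gekhtman, Shapiro, Tabachnikov and Vainshtein~\cite{GSTV} extended this description to all $k$ using networks on a torus; for the link with dimers, see~\cite{FM,AGPR}.

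For $k\geq3$, the map $T_k$ does not preserve convexity. There is one classical exception. A polygon is \emph{Poncelet} if it is inscribed in a conic and circumscribed about another, and the iterates of a convex Poncelet polygon are again convex Poncelet polygons~\cite{Sch07,LT}. Schwartz conjectured that there is no other exception.

\begin{conj}[\cite{Sch21,Sch24}]
Let $3\leq k<n/2$, with $k$ and $n$ relatively prime. If $T_k^\ell P$ is convex for every $\ell\in\ZZ$, then $P$ is a Poncelet polygon.
\end{conj}

Schwartz proved this for $(n,k)=(8,3)$ under a symmetry assumption: first for octagons with fourfold rotational symmetry~\cite{Sch21}, then for centrally symmetric ones~\cite{Sch24}. In a related direction, Izosimov~\cite{Izo} used the real geometry of the spectral curve to show that a convex polygon which is projectively equivalent to its pentagram image is Poncelet. To our knowledge, the conjecture had not been decided for any pair $(n,k)$.

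To state our results, assume $n\geq7$ and set
\begin{equation}\label{eq:tau}
\varphi=\frac\pi n,\qquad r=\frac{\tan\varphi}{\tan k\varphi},\qquad
\tau_m=\cos km\varphi\,\cos m\varphi+\frac{r+r^{-1}}2\,\sin km\varphi\,\sin m\varphi .
\end{equation}
An integer $m$ is an \emph{elliptic frequency} if $3\leq m\leq n/2$, $n$ does not divide $km$, and $|\tau_m|<1$. Let $\Ell=\Ell(n,k)$ be the set of elliptic frequencies.

\begin{thm}\label{thm:main}
Suppose that $\Ell$ is not empty, and let $g=2|\Ell|$. There is a real-analytic family of convex $n$-gons $P(w)$ in $\CC$, indexed by a polydisc centered at $0$ in $\CC^g$, such that $P(0)$ is regular and the following holds.
\begin{enumerate}
\item There are $\lambda\in\CC^*$ and $W\in\RR^g$, depending only on $|w_1|,\dots,|w_g|$, such that
\[
T_kP(w)=\lambda\,P\bigl(e^{2\pi iW_1}w_1,\dots,e^{2\pi iW_g}w_g\bigr).
\]
In particular, $T_k^\ell P(w)$ is convex for every $\ell\in\ZZ$.
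\item The labeled polygons $P(w)$ are pairwise projectively inequivalent.
\item If $w\neq0$, then $P(w)$ is not a Poncelet polygon.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:main}
The pentagram rigidity conjecture is false for every pair with $n>3k$. For such a pair, the polygons with convex orbit contain a family of projective classes of dimension $4(\lceil n/k\rceil-3)$. Moreover, among the pairs $(n,k)$ of the conjecture with $n\leq N$, the proportion for which it is false tends to $1$ as $N\to\infty$.
\end{cor}

For comparison, convex Poncelet polygons depend on two parameters up to projective equivalence. The first pair covered by Corollary~\ref{cor:main} is $(10,3)$. Our last result shows that, apart from the borderline case $|\tau_m|=1$, the criterion is sharp near the regular polygon.

\begin{thm}\label{thm:local}
Suppose that $|\tau_m|>1$ for all $3\leq m\leq n/2$. Then the projective class of the regular $n$-gon has a neighborhood $\mathcal U$ with the following property: if the class of $T_k^\ell P$ belongs to $\mathcal U$ for every $\ell\in\ZZ$, then $P$ is a Poncelet polygon.
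\end{thm}

This applies for instance to $n=2k+1$ and to $(8,3)$. Theorem~\ref{thm:local} is only local, and we do not decide the conjecture for pairs with no elliptic frequency.

The method comes from the work of Boutillier and de Tili\`ere~\cite{BdT} on the Aztec diamond. They write the weights of the square lattice in Fock's form~\cite{Fock,BCdT}, using an M-curve, a real point $t$ of its Jacobian, and four families of angles $\alpha,\beta,\gamma,\delta$. The kernel of the Kasteleyn operator is then explicit, and a round of spider moves shifts the discrete Abel map by $\beta-\delta$. We evaluate this kernel at three points of the curve to get a polygon, on which $T_k$ acts by the same shift up to sign. Since $t$ stays on a compact torus, one estimate controls the whole orbit. Theta function formulas for incidence configurations are not new, see~\cite{Dol,Sol,Fock}, and our use of Schottky groups follows~\cite{BBEIM,BBS}. What has to be done here is to find real curves for which the polygon is both closed and convex.

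\subsection*{Outline of the paper}
\begin{itemize}
\item Section~\ref{sec:def} sets the notation, gives a necessary condition for being Poncelet, and finds elliptic frequencies. This reduces Corollary~\ref{cor:main} to Theorem~\ref{thm:main}.
\item Section~\ref{sec:formula} builds orbits of $T_k$ from M-curves satisfying closing conditions.
\item Section~\ref{sec:closing} solves these conditions and proves Theorem~\ref{thm:main}.
\item Section~\ref{sec:local} contains the proof of Theorem~\ref{thm:local}.
\end{itemize}

\section{Definitions and first results}\label{sec:def}

\subsection{Polygons close to the regular one}

\paragraph{Polygons.} We identify an affine chart of the projective plane with $\CC$. A polygon is \emph{convex} if, in some affine chart, its points are the successive vertices of a strictly convex polygon. If $Q=T_kP$, then the side $Q_{s-1}Q_s$ lies on the diagonal $P_sP_{s+k}$. Hence $P_s=(Q_{s-1}Q_s)\cap(Q_{s-k-1}Q_{s-k})$, which defines $T_k^{-1}$. Both maps are defined on convex polygons and commute with projective transformations.

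\paragraph{Frequencies.} Let $\xi=e^{2i\varphi}$. We write a polygon close to the regular polygon $(\xi^s)$ as
\[
P_s=\xi^s(1+x_s),\qquad x_s=a_s+ib_s=\sum_{m\in\ZZ/n\ZZ}\hat x_m\,\xi^{ms},
\]
so that $a$ and $b$ are the radial and tangential displacements. The frequencies $0,\pm1,\pm2$ are called \emph{low}. We denote by $x^\high$ the part of $x$ carried by the other frequencies.

The infinitesimal projective transformations of the regular polygon are spanned by
\begin{equation}\label{eq:proj}
x_s=c,\qquad x_s=c\,\xi^{-s},\qquad x_s=c\,\xi^{-2s},\qquad x_s=\Re(c\,\xi^s),\qquad c\in\CC .
\end{equation}
They form an $8$-dimensional subspace of the $10$-dimensional real space of low frequencies.

\begin{lem}\label{lem:poncelet}
If $P$ is a Poncelet polygon and $x$ is small, then $x^\high=O(\|x\|^2)$.
\end{lem}

\begin{proof}
The circumscribed conic is determined by five vertices, so it is within $O(\|x\|)$ of the unit circle. Its polar equation is therefore $1+f(\vartheta)+O(\|x\|^2)$, where $f$ is a trigonometric polynomial of degree at most $2$ with coefficients $O(\|x\|)$. Thus $a_s=f(2s\varphi)+O(\|x\|^2)$, and $a^\high=O(\|x\|^2)$.

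Dually, the support function of the inscribed conic is $\cos\varphi+\tilde f(\vartheta)+O(\|x\|^2)$, with $\tilde f$ of the same type. The side $P_sP_{s+1}$ has normal direction $(2s+1)\varphi+O(\|x\|)$, and its distance to the origin is
\[
\cos\varphi+\tfrac12(a_s+a_{s+1})\cos\varphi+\tfrac12(b_s-b_{s+1})\sin\varphi+O(\|x\|^2).
\]
So the high part of $(b_s-b_{s+1})_s$ is $O(\|x\|^2)$. Since $\xi^m\neq1$ for $m\neq0$, the same holds for $b$.
\end{proof}

\subsection{Elliptic frequencies}

Note that $0<r<1$. Set $h=(r+r^{-1})/2>1$ and
\[
F(y,y')=\cos y\cos y'+h\sin y\sin y',
\]
so that $\tau_m=F(km\varphi,m\varphi)$. With $X=\tan(y/2)$ and $Y=\tan(y'/2)$, we have
\begin{equation}\label{eq:factor}
1-F=\frac{2(X-rY)(X-Y/r)}{(1+X^2)(1+Y^2)},\qquad
1+F=\frac{2(1+rXY)(1+XY/r)}{(1+X^2)(1+Y^2)} .
\end{equation}
The frequency $m=n/2$ is never elliptic: if $k$ is even then $n$ divides $km$, and if $k$ is odd then $|\tau_m|=h$.

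The next proposition and Theorem~\ref{thm:main} together imply Corollary~\ref{cor:main}.

\begin{prop}\label{prop:elliptic}\leavevmode
\begin{enumerate}
\item Every integer $m$ with $3\leq m<n/k$ is an elliptic frequency.
\item Among the coprime pairs with $3\leq k<n/2$ and $n\leq N$, the proportion of those having an elliptic frequency tends to $1$ as $N\to\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
1. Here $X=\tan(km\varphi/2)$ and $Y=\tan(m\varphi/2)$ are positive, so $\tau_m>-1$ by~\eqref{eq:factor}. On $(0,\pi/m)$, the function $y\mapsto\tan(my/2)/\tan y$ has logarithmic derivative
\[
\frac1y\Bigl(\frac{my}{\sin my}-\frac{2y}{\sin2y}\Bigr)>0 .
\]
Comparing its values at $k\varphi$ and at $\varphi$ gives $X>Y/r>rY$. Hence $\tau_m<1$.

2. For $M\geq3$, let $O_M$ be the open set of $x\in(0,\frac12)$ for which there are integers $l$ and $3\leq m\leq M$ with
\[
0<l-mx<\tfrac12,\qquad \pi m(l-mx)\tan\pi x<1 .
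\]
Suppose that $k/n\in O_M$ and $n\geq2M$, and put $j=ln-km\in(0,n/2)$. Then
\[
(-1)^l\tau_m=\cos j\varphi\cos m\varphi-h\sin j\varphi\sin m\varphi .
\]
The first term belongs to $[0,1)$. Since $h\leq r^{-1}\leq\varphi^{-1}\tan k\varphi$, we also have
\[
0<h\sin j\varphi\sin m\varphi\leq jm\varphi\tan k\varphi=\pi m\Bigl(l-m\frac kn\Bigr)\tan\frac{\pi k}n<1 .
\]
So $m$ is elliptic.

For almost every $x$, the partial quotients of even index and those of odd index are both unbounded. It follows that $\liminf_m m(\lceil mx\rceil-mx)=0$ almost everywhere, and so the measure of $O_M$ tends to $\frac12$ as $M\to\infty$. We conclude by the equidistribution of Farey fractions, since pairs with $n<2M$ or $k\leq2$ have density zero.
\end{proof}

\section{Explicit formula for orbits of $T_k$}\label{sec:formula}

In Section~\ref{sec:prereq} we collect the classical facts that we need. In Section~\ref{sec:orbits} we turn the kernel of Fock's operator into polygons.

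\subsection{Prerequisites}\label{sec:prereq}

\paragraph{M-curves with small handles.} We refer to~\cite[Chapter 5]{BBEIM} and~\cite[Section 10]{BBS} for this paragraph. Let $c_1,\bar c_1,\dots,c_g,\bar c_g$ be $2g$ distinct non-real points, and let $\mu_1,\dots,\mu_g>0$ be small. Define M\"obius transformations $G_j$ by
\[
\frac{G_ju-c_j}{G_ju-\bar c_j}=\mu_j\,\frac{u-c_j}{u-\bar c_j}.
\]
They generate a Schottky group $\Gamma$. Its fundamental domain is the complement of $2g$ small discs around the points $c_j,\bar c_j$, and all the points used below lie in this domain. Complex conjugation conjugates $G_j$ to $G_j^{-1}$. The quotient $\Sigma$ is an M-curve of genus $g$, and $A_0=\RR\cup\{\infty\}$ is one of its real ovals.

Take the circles around $c_1,\dots,c_g$ as $A$-cycles. Let $\omega_1,\dots,\omega_g$ be the normalized holomorphic forms, $\Omega$ the period matrix, which is purely imaginary, and $E$ the prime form. With the cross-ratio
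\[
[u,v;p,q]=\frac{(u-p)(v-q)}{(u-q)(v-p)},
\]
one has
\begin{align}
e_j(u,v):=\exp\Bigl(2\pi i\int_v^u\omega_j\Bigr)&=\prod_{G\in\Gamma/\langle G_j\rangle}[u,v;Gc_j,G\bar c_j],\label{eq:abel}\\
\frac{E(p,u)E(q,v)}{E(p,v)E(q,u)}&=\prod_{G\in\Gamma}[u,v;Gp,Gq].\label{eq:prime}
\end{align}
Similarly, $e^{2\pi i\Omega_{jl}}$ for $j\neq l$, and $e^{2\pi i\Omega_{jj}}/\mu_j$, are products of the cross-ratios $[c_j,\bar c_j;Gc_l,G\bar c_l]$ over double cosets, the trivial coset being omitted when $j=l$.

In all these products, the factor given by a reduced word of length $N\geq1$ is $1+O((C|\mu|)^N)$. Hence the products are analytic in all their arguments, and \emph{they extend analytically to a neighborhood of $\mu=0$, where only the factor $G=1$ remains}. Conjugating~\eqref{eq:abel} gives
\begin{equation}\label{eq:real}
\overline{e_j(u,v)}=e_j(\bar u,\bar v)^{-1}.
\end{equation}

\paragraph{Theta function.} We identify a divisor of degree $0$ in the fundamental domain with its image under the Abel map, which is an element of $\CC^g/\ZZ^g$. By~\eqref{eq:real}, this image is real if the divisor is supported on $A_0$. The function
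\[
\the\relax
\theta(z)=\sum_{\nu\in\ZZ^g}e^{i\pi\,\nu\cdot\Omega\nu+2\pi i\,\nu\cdot z}
\]
is $\ZZ^g$-periodic and satisfies $\theta(\bar z)=\overline{\theta(z)}$. It is positive on $\RR^g$, by Poisson summation.

\paragraph{Fay's identity.} We use the trisecant identity~\cite{Fay} in the following form. For points $x,y,z,u$ of $\Sigma$ and a divisor class $Z$ of degree $-2$,
\begin{equation}\label{eq:fay}
\sum_{\text{cyclic}}\theta(Z+y+z)\,E(y,z)\;\theta(Z+x+u)\,E(x,u)=0,
\end{equation}
where the sum runs over the three cyclic permutations of $(x,y,z)$.

\subsection{From kernel functions to polygons}\label{sec:orbits}

Fix five distinct points $\alpha,\beta,\gamma,\delta,u_0$ of $A_0$, a non-real point $u_+$, and $t\in\RR^g$. Following~\cite{BdT}, we call $\alpha,\beta,\gamma,\delta$ the \emph{angles}. For a divisor $D$ of degree $0$ supported on the angles, set
\[
\Phi_D(u)=\prod_x\Bigl(\frac{E(x,u)}{E(x,u_0)}\Bigr)^{D(x)},\qquad
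p_D=\Phi_D(u_+)\,\frac{\theta(t+D+u_+-u_0)}{\theta(t+D)}\in\CC .
\]
The function $\Phi_D$ is single-valued on the fundamental domain, by~\eqref{eq:prime}, and $\Phi_{D+D'}=\Phi_D\Phi_{D'}$.

\begin{lem}\label{lem:collinear}
For every divisor $D'$ of degree $-1$ supported on the angles, the four points $p_{D'+\alpha}$, $p_{D'+\beta}$, $p_{D'+\gamma}$, $p_{D'+\delta}$ are collinear.
\end{lem}

\begin{proof}
Let $Z=t+D'-u_0$ and, for an angle $x$, let $\psi_x(u)=\theta(Z+x+u)E(x,u)$. By~\eqref{eq:fay}, any three of the functions $\psi_x$ satisfy a linear relation. Its coefficients $\theta(Z+y+z)E(y,z)$ are non-zero, because $Z+y+z$ is real and the angles are distinct.

Evaluate this relation at $u_0$, $u_+$ and $\bar u_+$. By the reality properties of Section~\ref{sec:prereq},
\[
\bigl(\psi_x(u_0),\psi_x(u_+),\psi_x(\bar u_+)\bigr)=\psi_x(u_0)\,\bigl(1,\ C_+\,p_{D'+x},\ C_-\,\overline{p_{D'+x}}\bigr),
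\]
where $\psi_x(u_0)\neq0$, and where the non-zero constants $C_\pm$ do not depend on $x$. So any three of the vectors $(1,p_{D'+x},\overline{p_{D'+x}})$ are linearly dependent. This means that the corresponding points of $\CC$ lie on a real line.
\end{proof}

Given integers $m_1,\dots,m_g$, we say that the data satisfy the \emph{closing conditions} if
\begin{align}
\Phi_{\delta-\gamma}(u_+)&=\xi,& \Phi_{\alpha-\beta}(u_+)&=\xi^k,\label{eq:close1}\\
e_j(\delta,\gamma)&=\xi^{m_j},& e_j(\alpha,\beta)&=\xi^{km_j}\qquad(1\leq j\leq g).\label{eq:close2}
\end{align}
In this case, define $U=(m_1,\dots,m_g)/n$, $W=\delta-\beta$ (a real vector), $\zeta=u_+-u_0$, and $\lambda=\Phi_{\delta-\beta}(u_+)\neq0$.

\begin{thm}\label{thm:formula}
Assume the closing conditions. For $t\in\RR^g$, the formula
\begin{equation}\label{eq:polygon}
P_s(t)=\xi^s\,\frac{\theta(t+sU+\zeta)}{\theta(t+sU)}
\end{equation}
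defines an $n$-gon. If this $n$-gon is convex, then $T_kP(t)=\lambda\,P(t+W)$.
\end{thm}

\begin{rem}
The functions $\psi_x$ are, up to normalization, the forms in the kernel of Fock's Kasteleyn operator used in~\cite{BdT}. The linear relation between the vertices $s$, $s+1$, $s+k$, $s+k+1$ is the Kasteleyn equation at a vertex of the square lattice. There is one difference with the dimer model: our angles will be in the cyclic order $\delta<\alpha<\beta<\gamma$, and not $\alpha<\gamma<\beta<\delta$. So the weights do not have Kasteleyn signs. We only use that $\Sigma$ is an M-curve and that $t$ is real.
\end{rem}

\begin{proof}
By~\eqref{eq:close2}, the divisors $\delta-\gamma$ and $\alpha-\beta$ have images $U$ and $kU$ modulo $\ZZ^g$. Together with~\eqref{eq:close1}, this gives for every $D$
\[
p_{D+\alpha-\beta}=p_{D+k(\delta-\gamma)},\qquad p_{D+n(\delta-\gamma)}=p_D .
\]
Take $D=s(\delta-\gamma)$. Then $p_D=P_s(t)$ and $p_{D+\delta-\beta}=\lambda P_s(t+W)$. We apply Lemma~\ref{lem:collinear} twice.
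\begin{itemize}
\item With $D'=D-\beta$ and the angles $\beta,\alpha,\delta$: the points $P_s(t)$, $P_{s+k}(t)$ and $p_{D+\delta-\beta}$ are collinear.
\item With $D'=D+\delta-\gamma-\beta$ and the angles $\beta,\alpha,\gamma$: the points $P_{s+1}(t)$, $P_{s+k+1}(t)$ and $p_{D+\delta-\beta}$ are collinear.
\end{itemize}
If $P(t)$ is convex, the two diagonals in~\eqref{eq:Tk} are distinct lines, so they meet exactly at $p_{D+\delta-\beta}$.
\end{proof}

\section{Closed convex orbits}\label{sec:closing}

We now solve the closing conditions. Throughout this section,
\[
\gamma=\infty,\qquad\delta=0,\qquad u_0=1 .
\]
The unknowns are $\alpha,\beta\in\RR$ and $u_+,c_1,\dots,c_g\in\CC$. By~\eqref{eq:real}, both sides of each equation in~\eqref{eq:close2} have modulus $1$. So we have $4+2g$ real equations in $4+2g$ real unknowns, depending analytically on the parameter $\mu$.

\subsection{The genus 0 case}

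At $\mu=0$, Equations~\eqref{eq:abel} and~\eqref{eq:prime} become
\[
\Phi_{\delta-\gamma}(u)=u,\qquad
\Phi_{\alpha-\beta}(u)=\frac{(u-\alpha)(1-\beta)}{(u-\beta)(1-\alpha)},\qquad
e_j(\delta,\gamma)=\frac{c_j}{\bar c_j},\qquad
e_j(\alpha,\beta)=\frac{\Phi_{\alpha-\beta}(c_j)}{\Phi_{\alpha-\beta}(\bar c_j)} .
\]
Let $\rho=(1-r)/(1+r)\in(0,1)$. For $\alpha=\rho$ and $\beta=1/\rho$, the function $\Phi_{\alpha-\beta}$ is
\[
M(u)=\frac{u-\rho}{1-\rho u}.
\]
It maps $e^{2iy}$ to $e^{2iy'}$, where $\tan y'=r^{-1}\tan y$. In particular $M(\xi)=\xi^k$. Hence
\begin{equation}\label{eq:base}
(\alpha,\beta,u_+)=(\rho,1/\rho,\xi)
\end{equation}
solves~\eqref{eq:close1}. The next lemma solves~\eqref{eq:close2}; it is where the condition $|\tau_m|<1$ comes in.

\begin{lem}\label{lem:nodes}
Let $m\in\Ell$. The system
\[
c/\bar c=\xi^m,\qquad M(c)/M(\bar c)=\xi^{km}
\]
has exactly two solutions in $\CC^*$. They are of the form $R^{\pm1}e^{im\varphi}$ with $R\in\RR\setminus\{0,\pm1\}$, and the Jacobian of the system is non-zero at each of them.
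\end{lem}

\begin{proof}
Write $\psi=m\varphi$. The first equation says that $c=Re^{i\psi}$ with $R\in\RR^*$, and its differential does not vanish along this line. The argument of $M(c)$ is that of
\[
(c-\rho)(1-\rho\bar c)=c+\rho^2\bar c-\rho(1+|c|^2).
\]
So the second equation reads $\Im\bigl[e^{-ik\psi}(c+\rho^2\bar c-\rho(1+|c|^2))\bigr]=0$. On the line, this is
\[
\rho\sin k\psi\,\bigl(R^2-2\chi R+1\bigr)=0,
\]
where
\[
\chi=\frac{(1+\rho^2)\cos\psi-(1-\rho^2)\cot k\psi\,\sin\psi}{2\rho}
=\frac{h\cos\psi-\cot k\psi\,\sin\psi}{\sqrt{h^2-1}} .
\]
Here $\sin k\psi\neq0$, since $n$ does not divide $km$. Expanding the square gives
\[
\chi^2-1=\frac{1-\tau_m^2}{(h^2-1)\sin^2k\psi}>0 .
\]
Thus there are two simple real roots $R$ and $1/R$. Simplicity of the roots is the statement on the Jacobian.
\end{proof}

\subsection{Opening the nodes}

Let $g=2|\Ell|$. Let $m_1,\dots,m_g$ be the list in which each elliptic frequency appears twice, and let $c_1^0,\dots,c_g^0$ be the corresponding solutions from Lemma~\ref{lem:nodes}. Since $0<m_j\varphi<\pi/2$ and $R\neq\pm1$, the $2g$ points $c_j^0,\bar c_j^0$ are distinct, non-real, and off the unit circle.

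\begin{prop}\label{prop:ift}
For $\mu$ close to $0$, the closing conditions have a solution $(\alpha,\beta,u_+,c_1,\dots,c_g)$ which is real-analytic in $\mu$ and equals $(\rho,1/\rho,\xi,c_1^0,\dots,c_g^0)$ at $\mu=0$.
\end{prop}

\begin{proof}
We apply the implicit function theorem. At $\mu=0$, Equations~\eqref{eq:close1} do not involve the points $c_j$, and the $j$-th pair of equations in~\eqref{eq:close2} involves $c_j$ but no other $c_l$. So the Jacobian is block triangular. The blocks attached to $c_1,\dots,c_g$ are invertible by Lemma~\ref{lem:nodes}.

It remains to consider~\eqref{eq:close1}. Its first equation is $u_+=\xi$. The derivatives of $\log\Phi_{\alpha-\beta}(\xi)$ in $\alpha$ and in $\beta$ are
\[
\frac{\xi-1}{(1-\alpha)(\xi-\alpha)}\qquad\text{and}\qquad-\frac{\xi-1}{(1-\beta)(\xi-\beta)} .
\]
They are independent over $\RR$, because $(\xi-\beta)/(\xi-\alpha)$ is not real.
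\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\paragraph{Step 1: the family.} For small $w\in(\CC^*)^g$, write
\[
w_j=\sqrt{\mu_j}\,e^{2\pi it_j},
\]
take the data of Proposition~\ref{prop:ift}, and let $P(w)$ be the polygon~\eqref{eq:polygon}. We have $e^{i\pi\Omega_{jj}}=\sqrt{\mu_j}\,\kappa_j$, where $\kappa_j$ is analytic in $\mu$ and equals $1$ at $\mu=0$. Hence
\[
\theta(t+z)=\sum_{\nu\in\ZZ^g}\ \prod_j\Bigl(|w_j|^{\nu_j^2}e^{2\pi i\nu_jt_j}\,\kappa_j^{\nu_j^2}\,e^{2\pi i\nu_jz_j}\Bigr)\prod_{j<l}e^{2\pi i\Omega_{jl}\nu_j\nu_l}.
\]
Since $\nu_j^2-|\nu_j|$ is even, the factor $|w_j|^{\nu_j^2}e^{2\pi i\nu_jt_j}$ is a monomial in $w_j$ and $\bar w_j$. For bounded $\Im z$, the term of index $\nu$ is at most $(C|w|)^{|\nu|^2}$. It follows that $P(w)$ extends real-analytically to a polydisc centered at $0$. Keeping the terms with $|\nu|\leq1$, we find $P_s(w)=\xi^s(1+x_s(w))$ with
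\begin{equation}\label{eq:first}
x_s(w)=\sum_{j=1}^g\Bigl[(\eta_j-1)\,w_j\,\xi^{m_js}+(\eta_j^{-1}-1)\,\bar w_j\,\xi^{-m_js}\Bigr]+O(|w|^2),
\end{equation}
where $\eta_j=[\xi,1;c_j^0,\bar c_j^0]$ is the value of $e^{2\pi i\zeta_j}$ at $\mu=0$.

\paragraph{Step 2: convexity.} Convexity is an open condition and $P(0)$ is regular. So, after shrinking the polydisc, all the polygons $P(w)$ are convex. Theorem~\ref{thm:formula} gives the identity of Point 1 when all $w_j$ are non-zero, and the general case follows by continuity. The rotations $w_j\mapsto e^{2\pi iW_j}w_j$ preserve the moduli $|w_j|$, and therefore also $\lambda$ and $W$. Thus
\[
T_k^\ell P(w)=\lambda^\ell\,P\bigl(e^{2\pi i\ell W_1}w_1,\dots,e^{2\pi i\ell W_g}w_g\bigr)
\]
for every $\ell\in\ZZ$, and this polygon is convex. This proves Point 1.

\paragraph{Step 3: non-degeneracy.} The linear part of~\eqref{eq:first} only involves high frequencies. Let us show that it is injective. Set $H_j(u)=[u,1;c_j^0,\bar c_j^0]$. Then $\eta_j=H_j(\xi)$ and $\bar\eta_j^{\,-1}=H_j(\bar\xi)$, and
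\[
H_j(u)-1=\frac{c_j^0-\bar c_j^0}{1-c_j^0}\cdot\frac{u-1}{u-\bar c_j^0}.
\]
Fix $m\in\Ell$, and let $j,l$ be the two indices with $m_j=m_l=m$. At first order, $\hat x_m$ and $\overline{\hat x_{-m}}$ are complex linear forms in $(w_j,w_l)$. Up to multiplying rows and columns by non-zero numbers, their matrix is
\[
\begin{pmatrix}
(\xi-\bar c_j^0)^{-1}&(\xi-\bar c_l^0)^{-1}\\[2pt]
(\bar\xi-\bar c_j^0)^{-1}&(\bar\xi-\bar c_l^0)^{-1}
\end{pmatrix}.
\]
This is a Cauchy matrix, and it is invertible since $\xi\neq\bar\xi$ and $c_j^0\neq c_l^0$. Injectivity follows.

\paragraph{Conclusion.} By Step 3, $\|x^\high(w)\|\geq C^{-1}|w|$ for small $w$, whereas $\|x(w)\|\leq C|w|$. Lemma~\ref{lem:poncelet} then shows that $P(w)$ is not Poncelet for small $w\neq0$. This is Point 3.

Projective classes of labeled polygons near the regular one form a manifold: a chart is obtained by fixing the first four vertices. Its tangent space at the regular class is the space of displacements modulo~\eqref{eq:proj}. By Step 3, the map sending $w$ to the class of $P(w)$ is an immersion at $0$. It is therefore injective on a smaller polydisc, which is Point 2.\hfill$\square$

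\begin{exm}
Take $(n,k)=(10,3)$. Then $r=\sqrt5-2$, $h=\sqrt5$, and $(\tau_3,\tau_4,\tau_5)=(0,-\frac32,-\sqrt5)$. So $\Ell=\{3\}$, and we get a $4$-dimensional family of decagons from curves of genus $2$. In Lemma~\ref{lem:nodes}, we have $\rho=(\sqrt5-1)/2$ and $R\approx3.520$.

Setting $w_2=0$ gives counterexamples of genus $1$:
\[
P_s=e^{i\pi s/5}\,\frac{\theta(t+3s/10+\zeta)}{\theta(t+3s/10)},\qquad
\theta(z)=\sum_{\nu\in\ZZ}q^{\nu^2}e^{2\pi i\nu z},
\]
where $q>0$ is small, $\zeta=\zeta(q)$ is given by Proposition~\ref{prop:ift}, and $t\in\RR$ is arbitrary.
\end{exm}

\section{Local rigidity}\label{sec:local}

\subsection{Linearization at the regular polygon}

The map $T_k$ multiplies the regular polygon by $\lambda_0=e^{i(k+1)\varphi}\cos k\varphi/\cos\varphi$. So the regular polygon is a fixed point of $\lambda_0^{-1}T_k$. The differential at this point commutes with the shift of indices, hence preserves each frequency.

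\begin{lem}\label{lem:linear}
On the complexified displacements $(a_s,b_s)=(a,b)\,\xi^{ms}$, the differential of $\lambda_0^{-1}T_k$ acts as $e^{i(k+1)m\varphi}L_m$, where the $2\times2$ matrix $L_m$ has determinant $1$ and trace $2\tau_m$.
\end{lem}

\begin{proof}
Write $\psi=m\varphi$, $C=\cos k\varphi$ and $S=\sin k\varphi$. The diagonal $P_sP_{s+k}$ has length $2S$, and its distance to the origin is $C$. The normal displacements of its endpoints are $a_sC+b_sS$ and $a_{s+k}C-b_{s+k}S$. Up to the common factor $e^{i(2s+k)\psi}$, the normal displacement at abscissa $y$ from the midpoint is therefore $N_0+yN_1$, with
\[
N_0=aC\cos k\psi-ibS\sin k\psi,\qquad N_1=ia\,\frac CS\sin k\psi-b\cos k\psi .
\]
The point $(T_kP)_s$ has abscissa $C\tan\varphi$ on the diagonal $s$, and abscissa $-C\tan\varphi$ on the diagonal $s+1$. The normals of these two diagonals make angles $-\varphi$ and $\varphi$ with its radius, which has length $C/\cos\varphi$. So its relative displacement is $(a',b')\,e^{i(2s+k+1)\psi}$, where
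\[
C(a'\mp b'\tan\varphi)=(N_0\pm N_1C\tan\varphi)\,e^{\mp i\psi}.
\]
Solving for $(a',b')$ gives
\[
L_m=\begin{pmatrix}
\cos k\psi\cos\psi+r\sin k\psi\sin\psi&-i\tan k\varphi\,(\sin k\psi\cos\psi-r\cos k\psi\sin\psi)\\[3pt]
i\cot\varphi\,(\cos k\psi\sin\psi-r\sin k\psi\cos\psi)&\cos k\psi\cos\psi+r^{-1}\sin k\psi\sin\psi
\end{pmatrix}.
\]
The trace is $2\tau_m$. Using $\tan k\varphi\cot\varphi=r^{-1}$, the determinant is $1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:local}}

We use two classical facts. First, $T_k$ maps convex Poncelet polygons to Poncelet polygons~\cite{Sch07,LT}. Second, by Jacobi's parametrization, see~\cite{DR}, every Poncelet polygon close to the regular one is projectively equivalent to a polygon
\[
P_s=\exp\bigl(i\operatorname{am}(y+4Ks/n)\bigr)
\]
with small nome $q$, and all these polygons are Poncelet. Here $\operatorname{am}$ is Jacobi's amplitude and $K$ is the complete elliptic integral.

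Put $v=qe^{i\pi y/K}$. By the Fourier series of the amplitude, this polygon is a rotation of
\[
\xi^s\exp\Bigl(i\sum_{l\geq1}\frac2l\,\frac{\Im(v^l\xi^{2ls})}{1+|v|^{2l}}\Bigr),
\]
which is analytic in $v$. Its first-order displacement is $x_s=2i\Im(v\,\xi^{2s})$. These displacements form a complement of~\eqref{eq:proj} in the space of low frequencies. Hence, near the regular class, the Poncelet classes form a smooth surface $\Pon$. This surface is locally invariant under $T_k$, and its normal space at the regular class is the space of high frequencies.

By Lemma~\ref{lem:linear} and the hypothesis, the differential of $T_k$ has no eigenvalue of modulus $1$ on this normal space. Choose local coordinates in which $\Pon=\{x^-=x^+=0\}$, where $x^-$ and $x^+$ correspond to the contracted and expanded subspaces. The normal components of $T_k$ vanish on $\Pon$. So, with adapted norms and on a small enough neighborhood $\mathcal U$,
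\begin{align*}
\|x^-(T_kP)\|&\leq\kappa\,\|x^-(P)\|+\varepsilon\,\|x^+(P)\|,\\
\|x^+(P)\|&\leq\kappa\,\|x^+(T_kP)\|+\varepsilon\,\|x^-(P)\|,
\end{align*}
with $\kappa+\varepsilon<1$. Consider an orbit contained in $\mathcal U$, and let $B$ be the supremum of $\max(\|x^-\|,\|x^+\|)$ along it. The two inequalities give $B\leq(\kappa+\varepsilon)B$. Thus $B=0$, and the orbit lies in $\Pon$.\hfill$\square$

\begin{exm}
For $(8,3)$, we have $\tau_3=-\sqrt2$ and $\tau_4=-3$, so Theorem~\ref{thm:local} applies.

It also applies to $n=2k+1$. Indeed, in this case $r=\tan\varphi\tan(\varphi/2)$. Let $3\leq m<n/2$ and $Y=\tan(m\varphi/2)\in(\tan\varphi,1)$. Up to sign, $\tau_m$ is the value of $F$ in~\eqref{eq:factor} at the following $X$.
\begin{itemize}
\item If $m$ is even, $X=-\tan(m\varphi/4)$. Then $r<|XY|<1$, so $F<-1$.
\item If $m$ is odd, $X=\tan(\pi/4-m\varphi/4)\in(\tan\frac\pi8,1)$. Then $rY<X<Y/r$, so $F>1$.
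\end{itemize}
The pairs of the conjecture with $n\leq9$ are $(7,3)$, $(8,3)$ and $(9,4)$. All three are thus locally rigid, and $(10,3)$ is the first pair with counterexamples arbitrarily close to the regular polygon.
\end{exm}

\end{document}
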